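\documentclass{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\hull}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}

\title{A Kruskal--Katona theorem for joints in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A joint of a set of lines in $\C^d$ is a point through which $d$ of the lines pass in independent directions. The Kruskal--Katona theorem supplies a natural candidate $\KK_d(L)$ for the largest number of joints that $L$ lines can form. Chao and Yu proved the Lov\'asz form of this bound. Their result is exact when $L=\binom c{d-1}$, but for most $L$ it exceeds $\KK_d(L)$ by an amount of order $L$.

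We prove that, in every dimension, $\KK_d(L)$ is the exact answer for a positive proportion of all integers $L$. We also determine the answer for $L=\binom c{d-1}+\lambda$ with $\lambda$ small, in terms of the answer in dimension $d-1$. For every $L$ we give an upper bound whose second term has the right order of magnitude.
\end{abstract}

\section{Introduction}

The Kruskal--Katona theorem \cite{Kr,Ka} determines how many $d$-element sets can have all of their $(d-1)$-element subsets in a family of size $L$. To state the answer, write $L$ in the unique form
\[
L=\binom{c_{d-1}}{d-1}+\dots+\binom{c_1}{1},\qquad c_{d-1}>\dots>c_1\ge0 .
\]
The maximum is then
\[
\KK_d(L)=\binom{c_{d-1}}{d}+\dots+\binom{c_1}{2}.
\]
We write $c=c_{d-1}$ and $\lambda=L-\binom c{d-1}$, so that $\KK_d(L)=\binom cd+\KK_{d-1}(\lambda)$. Our subject is a geometric version of this theorem.

\begin{definition}[Joints]
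A joint of a set of lines in $\C^d$ is a point lying on $d$ of the lines whose directions are linearly independent. The largest number of joints formed by $L$ lines is denoted by $J_d(L)$.
\end{definition}

\textbf{Example:} Take hyperplanes in general position. Any $d-1$ of them meet in a line. Any $d$ of them meet in a point, which is a joint if its $d$ lines are all present. Hence $J_d(L)\ge\KK_d(L)$.

\medskip
The joints problem was posed in \cite{CEG}. Guth and Katz \cite{GK1} for $d=3$, and then Kaplan, Sharir and Shustin \cite{KSS} and Quilodr\'an \cite{Q}, proved that $J_d(L)=O(L^{d/(d-1)})$. Yu and Zhao \cite{YZ} found the sharp constant, and pointed out that $\KK_d(L)$ is the natural candidate for the exact value. The best general bound is due to Chao and Yu \cite{CY}: for real $x\ge d$,
\begin{equation}\label{CY}
L=\binom x{d-1}\quad\Longrightarrow\quad J_d(L)\le\binom xd .
\end{equation}
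This is exact when $x$ is an integer. For most $L$ it leaves a gap of order $L$.

More is known in one special case. The partial shadow problem of Bollob\'as and Eccles \cite{BE} asks how many $r$-sets can each contain $d$ members of a family of $L$ sets of size $r-1$. As explained in \cite{CY}, this is the joints problem for configurations that are built as in the example in dimension $r$ and then projected. Fitch \cite{F} showed that in this case the answer is $\KK_d(L)$ once all the $c_i$ are large. We prove results of the same kind for arbitrary lines, starting with the case of a small remainder $\lambda$.

\begin{theorem}\label{T1}
For each $d\ge3$ there is $\kappa>0$ such that, if $c$ is large and $0\le\lambda\le\kappa c$, then
\[
J_d\left(\binom c{d-1}+\lambda\right)\le\binom cd+J_{d-1}(\lambda).
\]
Equality holds if also $c\ge(d-1)J_{d-1}(\lambda)$.
\end{theorem}

Six generic points of $\C^4$, with all pairs joined except for a perfect matching, show that $J_4(12)\ge6>\KK_4(12)$; see \cite{BE,CY}. By Theorem \ref{T1}, it follows that $J_d(L)>\KK_d(L)$ for infinitely many $L$ in every dimension $d\ge5$. Some condition on $L$ is therefore needed in our main result.

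\begin{theorem}\label{T2}
There are constants $\kappa_2,\kappa_3,\ldots\in(0,1)$ with the following property. Let $d\ge3$, and let $L$ be sufficiently large with
\begin{equation}\label{adm}
\tfrac12\kappa_ic_i\le c_{i-1}\le\kappa_ic_i\qquad(2\le i\le d-1).
\end{equation}
Then $J_d(L)=\KK_d(L)$, and every optimal set of lines contains all the $(d-1)$-wise intersections of some $c$ hyperplanes in general position. In particular, $J_d(L)=\KK_d(L)$ on a set of integers of positive lower density.
\end{theorem}

The last sentence holds because, for each large $c$, a fixed positive proportion of the $\binom c{d-2}$ possible values of $\lambda$ satisfy \eqref{adm}. As far as we know, for $d\ge4$ the value of $J_d(L)$ was previously known only on a set of density zero. The method also gives a bound for every $L$.

\begin{theorem}\label{T3}
For each $d\ge3$ there is a constant $C$ such that $J_d(L)\le\binom cd+C\lambda^{(d-1)/(d-2)}$ for all $L$.
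\end{theorem}

\textbf{Remark:} The example shows that Theorem \ref{T3} is sharp up to the value of $C$ when $\lambda\ge d-1$. Theorems \ref{T2} and \ref{T3} hold over any field of characteristic zero, including $\mathbb R$, since a finitely generated subfield embeds in $\C$. The density in Theorem \ref{T2} is small, and we do not prove that $J_d(L)=\KK_d(L)$ for almost all $L$.

\medskip
The proof has two halves. Sections 2--4 show that a configuration which comes within a small multiple of $L$ of the bound \eqref{CY} is organised by a hypersurface, made up almost entirely of hyperplanes. Sections 5--7 bound what the remaining lines can contribute, by induction on $d$.

The dimension count of Section 2 is the method of Yu and Zhao \cite{YZ}, with the lower-order term introduced by Chao and Yu \cite{CY}. Cutting a variety repeatedly with derivatives, as in Section 3, is familiar from the product theorem of Faltings \cite{Fa}. The random sampling in Section 7 is a form of degree reduction \cite{GK1}. The overall plan, of proving stability and then separating a main part from the rest, follows Fitch \cite{F}.

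Unless we say otherwise, $O(\cdot)$ and $\lesssim$ hide constants that depend only on $d$, and $o(1)$ tends to zero as the number of lines grows. We put $u_+=\max(u,0)$ and $u_-=\max(-u,0)$.

\section{Counting vanishing conditions}

\subsection{Two inequalities}

A \emph{configuration} is a finite set of lines together with some of their joints. At each joint we choose $d$ independent lines, which we call \emph{its lines} and use as coordinate axes there. Let $n_\ell$ be the number of joints that chose $\ell$. A sum over $p\in\ell$ runs over these joints.

For a nonzero polynomial $f$ and an irreducible variety $Y$, let $\nu_Y(f)$ be the least order of a partial derivative of $f$ that does not vanish identically on $Y$. Let $S$ be a finite set of points on an irreducible curve $\gamma$. B\'ezout's theorem, applied to such a derivative, gives
\begin{equation}\label{line}
\sum_{p\in S}\bigl(\nu_p(f)-\nu_\gamma(f)\bigr)\le\bigl(\deg f-\nu_\gamma(f)\bigr)\deg\gamma .
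\end{equation}
If $x^\alpha$ occurs in the leading form of $f$ at a joint $p$ with lines $\ell_1,\dots,\ell_d$, then
\begin{equation}\label{point}
\alpha_i\le\nu_p(f)-\nu_{\ell_i}(f),\qquad\text{and hence}\qquad\sum_i\bigl(\nu_p(f)-\nu_{\ell_i}(f)\bigr)\ge\nu_p(f).
\end{equation}

\subsection{The core}

Take a configuration with $\binom M{d-1}$ lines and $\binom Md-\Delta_0$ joints, where $M$ is a large real number. Put $\Delta=\Delta_0+M^{d-2}$, and assume that $\Delta\le\epsilon_0M^d$ for a small constant $\epsilon_0$.

The \emph{core} is a subconfiguration with the largest ratio of joints to lines. This ratio is at least $(M-d+1)/d-O(\Delta/M^{d-1})$. By \eqref{CY}, a configuration with $\binom x{d-1}$ lines has ratio at most $(x-d+1)/d$. Hence the core omits only $O(\Delta/M)$ lines and $O(\Delta)$ joints.

Until the end of Section 3 we work in the core, which has $L$ lines and $J$ joints. The mean of $n_\ell$ is
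\[
\bar n=dJ/L=M-d+1-O(\Delta/M^{d-1}).
\]
By maximality, $n_\ell\ge\bar n/d$ for every line. From $J\le\binom Md$ we get
\begin{equation}\label{tight}
J-\binom d2\frac J{\bar n}\le\frac{\bar n^d}{d!}+O(\Delta).
\end{equation}

\subsection{The dimension count}

Let $z_p$ and $y_\ell$ be real numbers such that the weights $b_{p,\ell}=(z_p-y_\ell)_+$ satisfy $\sum_{p\in\ell}b_{p,\ell}=\bar n$ on every line. Let $V_t$ be the space of polynomials $f$ of degree at most $a\bar n$ with $\nu_p(f)\ge a(t+z_p)$ at every joint. We let $a\to\infty$ with the configuration fixed. Rounding errors then change dimensions by $O(a^{d-1})$, and we ignore them.

Let $0\ne f\in V_t$ and $\nu_\ell(f)=aj$. By \eqref{line}, $\sum_{p\in\ell}(t+z_p-j)_+\le\bar n-j$. As a function of $j$, the left side equals $\bar n$ at $j=t+y_\ell$ and decreases at rate at most $n_\ell$. Therefore $n_\ell(j-t-y_\ell)\ge j$, and this stays true if $j$ is increased. Now let $x^{a\alpha}$ be a monomial of $f$ at $p$ with $|\alpha|=t+z_p$. By \eqref{point} we may replace $j$ by $|\alpha|-\alpha_i$, and we find that $\alpha$ lies in
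\[
S_p=\Bigl\{\alpha\in\mathbb R_{\ge0}^d:\ \alpha_i+\frac{|\alpha|-\alpha_i}{n_{\ell_i}}\le b_{p,\ell_i}\text{ for all }i\Bigr\}.
\]
As $t$ increases, $V_t$ shrinks from the whole space to zero, and only the coefficients of these monomials impose new conditions. Hence
\begin{equation}\label{count}
\frac{\bar n^d}{d!}\le\sum_p\vol S_p .
\end{equation}

Put $\Sigma=\sum_{p,\ell}(b_{p,\ell}-1)^2$. By Cauchy--Schwarz, $\Sigma\ge\sum_\ell(n_\ell-\bar n)^2/n_\ell$. Let $\epsilon_p$ be the sum of $|b_{p,\ell}-1|+\min(1,|n_\ell/\bar n-1|)$ over the lines of $p$. Then $\sum_p\epsilon_p^2\lesssim\Sigma$.

The set $S_p$ lies in the box with sides $b_{p,\ell_i}$. When $\epsilon_p$ is small, it misses a wedge of volume about $(d-1)/(2\bar n)$ along each of $d$ facets. So in all cases
\[
\vol S_p\le\prod_\ell b_{p,\ell}-\binom d2\frac1{\bar n}+O\Bigl(\frac{\epsilon_p}M+\frac1{M^2}\Bigr).
\]
Sum this over $p$, and use \eqref{tight} and $\epsilon_p/M\le\theta\epsilon_p^2+1/(\theta M^2)$. For any fixed $\theta>0$ we obtain
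\begin{equation}\label{vol}
\sum_p\vol S_p\le\frac{\bar n^d}{d!}+\sum_p\Bigl(\prod_\ell b_{p,\ell}-1\Bigr)+\theta\Sigma+O_\theta(\Delta).
\end{equation}

\paragraph{Balanced weights} By maximality of the core, any $k$ joints use at least $dk/\bar n$ lines. Hall's theorem therefore gives nonnegative weights with sum $\bar n$ on each line and sum $d$ at each joint. Choose such weights with $\sum b_{p,\ell}^2$ minimal. By Lagrange multipliers they have the form $(z_p-y_\ell)_+$. At each joint, $1-\prod_\ell b_{p,\ell}\gtrsim\sum_\ell(b_{p,\ell}-1)^2$. So \eqref{count} and \eqref{vol} give $\Sigma\lesssim\Delta$, and
\begin{equation}\label{var}
\sum_\ell\frac{(n_\ell-\bar n)^2}{n_\ell}\lesssim\Delta .
\end{equation}
In particular, for fixed $\xi>0$, the lines with $|n_\ell-\bar n|>\xi M$ carry $O_\xi(\Delta)$ joints in total.

\paragraph{Uniform weights} From now on take $z_p=0$ and $b_{p,\ell}=\bar n/n_\ell$. Thus $V_t$ consists of the polynomials with $\nu_p(f)\ge at$ at every joint. Here $\Sigma$ equals the left side of \eqref{var}. For $r\ge1/d$ we have $r^{1-d}\le1-(d-1)(r-1)+O((r-1)^2/r)$. Together with the AM--GM inequality, this gives
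\[
\sum_p\prod_\ell b_{p,\ell}\le\frac{\bar n}d\sum_\ell\Bigl(\frac{n_\ell}{\bar n}\Bigr)^{1-d}\le J+O(\Delta).
\]
So the count is nearly tight:
\begin{equation}\label{unif}
\sum_p\vol S_p\le\frac{\bar n^d}{d!}+O(\Delta).
\end{equation}

\subsection{Extra zeros are rare}

Fix a small constant $\eta>0$, depending only on $d$. Let $W$ be a subspace of codimension at most $\rho a^d$ in the polynomials of degree at most $a\bar n$, and let $w_\ell\ge0$. Suppose that \eqref{line} can be improved to
\begin{equation}\label{extra}
n_\ell(t-j)\le\bar n-j-w_\ell
\end{equation}
whenever $d-\eta\le t\le d$, $0\ne f\in V_t\cap W$ and $j=\nu_\ell(f)/a\le t$.

Repeat the dimension count inside $W$. In the range $d-\eta\le|\alpha|\le d$, the facet of $S_p$ belonging to $\ell$ moves inwards by $w_\ell/n_\ell$. Suppose all the lines of $p$ have $|n_\ell-\bar n|\le\eta\bar n/(10d)$, which by \eqref{var} excludes only $O(\Delta)$ joints. Then $S_p$ is close to the unit cube, and it loses volume $\gtrsim\min(w_\ell/M,1)$. By \eqref{unif}, the total loss is $O(\Delta+\rho)$. Each line has at least $\bar n/d$ joints, so we have proved the following.

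\begin{lemma}\label{Lextra}
If \eqref{extra} holds, then $\sum_\ell\min(w_\ell,M)\lesssim\Delta+\rho$.
\end{lemma}

One application of this will be needed in Section 7.

\begin{definition}[Control]
A set $Y$ is controlled at scale $s$ by a finite set $Y_0$ if
\[
\nu_y(f)\ge\min_{y_0\in Y_0}\nu_{y_0}(f)-\frac{\deg f}s
\]
for all $y\in Y$ and all polynomials $f$.
\end{definition}

By \eqref{line}, an irreducible curve $\gamma$ is controlled at an integer scale $s$ by any $s\deg\gamma$ of its points. Control is preserved by linear projections, and by passing to a smaller scale.

Suppose $Y$ is controlled at scale $M/2$ by $N$ points, and let $R\ge d$. Let $W$ consist of the polynomials that vanish to order $(2R+2)a$ at these points, so that $\rho\lesssim R^dN$. Members of $W$ vanish to order $2Ra$ on $Y$. Including the points of $\ell\cap Y$ in \eqref{line} gives \eqref{extra} with $w_\ell=R|\ell\cap Y|$. Hence:

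\begin{lemma}\label{Lcontrol}
If $Y$ is controlled at scale $M/2$ by $N$ points and $R\ge d$, then
\[
\sum_{\ell\text{ in the core}}\min(R|\ell\cap Y|,M)\lesssim\Delta+R^dN .
\]
\end{lemma}

\section{Finding a hypersurface}

In this section we assume that $\Delta\le M^{d-1}$. We look for a polynomial that plays the part of the product of the hyperplanes in the example.

\begin{definition}[Good joints]
A joint $p$ is good for a squarefree polynomial $G$ if $\nu_p(G)=d$ and $\nu_\ell(G)\ge d-1$ for each of its lines.
\end{definition}

By \eqref{point}, the leading form of $G$ at a good joint is a multiple of $x_1\cdots x_d$.

\subsection{Counting points on a subvariety}

For a finite set $P$ and an effective cycle $Y$, put $N(Y)=\sum_{p\in P}\mult_pY$. If $Y$ is irreducible and $f$ does not vanish on it, the cycle $Y\cdot f$ has degree at most $\deg Y\deg f$. It also satisfies $\mult_p(Y\cdot f)\ge\nu_p(f)\mult_pY$ \cite[Theorem 14.9]{Ma}.

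Let $F$ have degree at most $n$. Suppose that $\nu_p(F)-\nu_{Y'}(F)\ge r_i>0$ whenever $p\in P$ lies on an irreducible $Y'\subseteq Y$ of dimension $i\ge1$. Cut $Y$ with a derivative of $F$ of order $\nu_Y(F)$, and apply induction to the components. This gives
\begin{equation}\label{bez}
N(Y)\le\deg Y\prod_{i=1}^{\dim Y}\frac n{r_i}.
\end{equation}

To verify the hypothesis we use the following fact. If the leading form of $F$ at $p$ has degree at most $b$ in each variable, then for every irreducible $Y\ni p$,
\begin{equation}\label{drop}
\nu_Y(F)\le(d-\dim Y)\,b .
\end{equation}
Indeed, some $\dim Y$ of the coordinates are algebraically independent on a component of the tangent cone of $Y$. Differentiating the leading form at most $(d-\dim Y)b$ times in the other coordinates leaves a nonzero polynomial in the chosen ones. The corresponding derivative of $F$ does not vanish on $Y$.

In particular, suppose $P$ consists of good joints for a polynomial of degree $g$. Then we can take $r_i=i$, and every effective cycle of dimension $k$ satisfies
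\begin{equation}\label{bezgood}
N(Y)\le\deg Y\cdot g^k/k!.
\end{equation}

\subsection{A first hypersurface}

Let $\delta\to0$ slowly. By \eqref{var}, all but $o(J)$ of the sets $S_p$ contain the cube $[0,1-\delta/2d]^d$. The parts of these sets with $|\alpha|\ge d-\delta$ have total volume $\gtrsim\delta^dJ$, which is much larger than $\Delta$. By \eqref{unif}, there is a nonzero $F\in V_{d-\delta}$.

By \eqref{line}, $\nu_\ell(F)\ge(d-\delta-\bar n/n_\ell)a$. By \eqref{line} and \eqref{point}, $\sum_p\nu_p(F)\le La\bar n=daJ$. So there is a set $P$ of $(1-o(1))J$ joints at which $\nu_p(F)=(d+o(1))a$, and whose lines have $\nu_\ell(F)\ge(d-1-o(1))a$. At these joints the leading form has degree at most $(1+o(1))a$ in each variable.

Let the irreducible factors of $F$ define hypersurfaces $Y_i$ of degree $e_i$, with multiplicities $a\theta_i$. Then $\sum\theta_ie_i\le M$. If $Y_i$ meets $P$, then \eqref{drop} and \eqref{bez} give $\theta_i\le1+o(1)$ and
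\[
N(Y_i)\le(1+o(1))\,\frac{d-1}{d-\theta_i}\cdot\frac{e_iM^{d-1}}{(d-1)!}.
\]
On the other hand, $\sum\theta_iN(Y_i)=\sum_{p\in P}\nu_p(F)/a=(1+o(1))M^d/(d-1)!$. So for some $\delta'=o(1)$, the factors with $\theta_i<1-\delta'$ contribute only $o(M^d)$ to this sum.

Let $G_0$ be the product of the other factors that meet $P$, each taken once. Its degree is at most $(1+o(1))M$. At all but $o(J)$ joints of $P$, the discarded factors contribute at most $a/2$ to $\nu_p(F)$. At such a joint, $G_0$ has multiplicity at least $d$, and multiplicity at least $d-1$ along each line. Its leading form has degree less than $2$ in each variable, so the joint is good. Thus $G_0$ has $(1-o(1))J$ good joints.

\subsection{An optimal hypersurface}

Choose a squarefree $G$ that maximises $|P|-(1-\eta)g^d/d!$, where $g=\deg G$ and $P$ now denotes the set of good joints. We have $|P|\le\min(J,g^d/d!)$ by \eqref{bezgood}. Comparison with $G_0$ shows that $g=(1+o(1))M$ and $|P|=(1-o(1))J$.

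Every component $Y$ of $\{G=0\}$, of degree $e$, satisfies
\begin{equation}\label{dense}
N(Y)\ge(1-2\eta)\,eg^{d-1}/(d-1)!.
\end{equation}
For $e\le\eta g/d$, this holds because deleting $Y$ gives no improvement. For larger $e$, it follows from $\sum_YN(Y)=d|P|$ and the bound \eqref{bezgood} for the other components.

Call a line \emph{low} if $\nu_\ell(G)\le d-2$. No joint of a low line is good, so the number $k$ of low lines is $o(L)$. We claim that $k\lesssim\Delta/M$. Fix $\xi$ much smaller than $\eta$, and suppose that $kM/\Delta$ is large in terms of $\xi$. We will find a component to add to $G$.

\paragraph{The joints on low lines} By \eqref{var}, there are at least $(1-O(\xi))kM$ incidences between low lines and their joints. Only $O(k^{d/(d-1)})=o(kM)$ joints have all their lines low, and every other joint has $\nu_p(G)\ge d-1$. By \eqref{line}, the sum of $\nu_p(G)-\nu_\ell(G)$ over the incidences is at most $kg$. So all but $O(\xi kM)$ of the incidences have $\nu_p(G)=d-1$ and $\nu_\ell(G)=d-2$.

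By \eqref{point}, we obtain a set $Q$ of at least $(1-O(\xi))kM/(d-1)$ joints with the following properties. Each has $\nu_p(G)=d-1$. It has $d-1$ lines with $\nu_\ell(G)=d-2$, say the first $d-1$, and one line with $\nu_\ell(G)=d-1$. The leading form of $G$ there is a multiple of $x_1\cdots x_{d-1}$. Each low line has at most $g$ joints in $Q$.

\paragraph{A hypersurface through them} Regard $Q$ and the low lines as a system with $d-1$ lines at each point, and pass to a subsystem with the largest ratio of points to lines. Each of its lines has at least $M/d$ points. Since $|Q|=o(M^d)$, some nonzero polynomial of degree $o(M)$ vanishes on $Q$, and hence on these lines. Take one of least degree that vanishes on the lines.

By minimality, some of the lines are not contained in the singular locus of its zero set. Each such line contains $o(M)$ singular points. Deleting all such lines, and their points, cannot increase the ratio. At a smooth point, all $d-1$ lines lie on one component. Hence some component $X$, of degree $e=o(M)$, carries a system of $L_X$ lines and $J_X$ smooth points with
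\[
J_X\ge(1-O(\xi))L_XM/(d-1),
\]
in which each line has $n'_\ell\in[M/2d,\,g]$ points.

\paragraph{The hypersurface is nearly full} We repeat the dimension count on $X$, with polynomials of degree $n\to\infty$. Let $G_X$ be the equation of $X$. The vector fields $\partial_iG_X\,\partial_j-\partial_jG_X\,\partial_i$ span the tangent space at smooth points, and raise degrees by at most $e$. Using them in place of partial derivatives, \eqref{line} shows that if $f$ vanishes on $X$ to order $t$ at every point of the system, then its monomials of degree $t$ satisfy $\alpha_i\le(n+et)/n'_{\ell_i}$. This forces $t=O(n/M)$, so $et=o(n)$.

The polynomials of degree at most $n$ on $X$ form a space of dimension asymptotic to $en^{d-1}/(d-1)!$. By the AM--GM inequality, and then by convexity,
\[
(1-o(1))\frac e{(d-1)!}\le\sum_p\prod_\ell\frac1{n'_\ell}\le\frac1{d-1}\sum_\ell(n'_\ell)^{2-d}\le(1+O(\xi))\frac{L_XM^{2-d}}{d-1}.
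\]
Therefore $J_X\ge(1-O(\xi))eg^{d-1}/(d-1)!$.

\paragraph{Adding it to $G$} At these $J_X$ points, $X$ is tangent to $x_d=0$. So $G_X$ does not divide $G$, and the points are good for $GG_X$. The only good joints that we lose are those on $X$.

At both the new points and the lost ones, $\nu_p(G)-\nu_Y(G)\ge\dim Y$ for every irreducible $Y\subseteq X$ through $p$. This follows from \eqref{drop}, applied to $GG_X$ and to $G$ respectively. By \eqref{bez}, the two kinds together number at most $eg^{d-1}/(d-1)!$. The net gain is thus at least $(1-O(\xi))eg^{d-1}/(d-1)!$, which contradicts the choice of $G$. This proves the claim.

\subsection{The degree of the hypersurface}

Let $d-\eta\le t\le d$ and $0\ne f\in V_t$. Let $Y$ be a component of $\{G=0\}$ of degree $e$, and write $\nu_Y(f)=a\theta$. Cutting $Y$ with a derivative of order $a\theta$ and using \eqref{bezgood}, we get
\[
(t-\theta)N(Y)\le e\,\bar n\,g^{d-2}/(d-2)!.
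\]
As $\eta$ is small, \eqref{dense} gives $\theta\ge\theta_0:=1-\frac1{2(d+1)}$. So $G^{a\theta_0}$ divides $f$.

It follows that $\nu_p(f)/a\ge t+\frac12(\nu_p(G)-d)_+$ at every joint. Applying \eqref{line} to $f/G^{a\theta_0}$, we obtain \eqref{extra}, with no restriction to a subspace, for
\[
2w_\ell=\Bigl(g-\nu_\ell(G)-\sum_{p\in\ell}\bigl(\nu_p(G)-\nu_\ell(G)\bigr)\Bigr)+\sum_{p\in\ell}(\nu_p(G)-d)_+ .
\]
The first bracket is nonnegative by \eqref{line}.

By Lemma \ref{Lextra} and \eqref{var}, only $O(\Delta)$ joints have $\nu_p(G)>d$. By \eqref{point}, these include all the joints of any line with $\nu_\ell(G)\ge d$. The low lines also carry only $O(\Delta)$ joints. Hence all but $O(\Delta)$ joints are good, and all but $O(\Delta/M)$ lines have $\nu_\ell(G)=d-1$.

For these lines, $2w_\ell\ge g-d+1-n_\ell$. Summing gives $L(g-d+1)\le dJ+O(\Delta)$. Conversely, a line has at most $g-d+1$ good joints by \eqref{line}, so $L(g-d+1)\ge dJ-O(\Delta)$. We have shown:

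\begin{lemma}\label{Lhyp}
If $\Delta\le M^{d-1}$, there is a squarefree polynomial $G$ of degree $g=M+O(\Delta/M^{d-1})$ for which all but $O(\Delta)$ joints are good, and all of whose components satisfy \eqref{dense}.
\end{lemma}

\section{Using the hypersurface to find hyperplanes}

Let $\kappa>0$ be small in terms of $d$ and $\eta$. Let $c$ be a large integer and $c^{d-3}\le v\le\kappa c^{d-2}$. Consider a configuration with at most $\binom c{d-1}+v$ lines and at least $\binom cd-vc$ joints. Then $M=c+O(\kappa)$ and $\Delta\lesssim vc$. The degree in Lemma \ref{Lhyp} is an integer, so it equals $c$. There are at least $\binom cd-O(vc)$ good joints.

Split $\{G=0\}$ into a set $\cH$ of $m$ hyperplanes and a hypersurface $E$ of degree $K=c-m$ with no linear component. We take closures in projective space. For $T\subseteq\cH$, let $H_T$ be the intersection of the members of $T$. A \emph{flat} is a nonempty set of this form, and the \emph{hull} $\hull Y$ is the smallest flat containing $Y$.

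\begin{definition}[Inside lines]
For a flat $F$, let $\Gamma_F$ be
\begin{itemize}
\item $F$ itself, if $\dim F=1$;
\item the reduced curve $E\cap F$, if $\dim F=2$ and $F\not\subseteq E$;
\item the one-dimensional part of the singular locus of the reduced surface $E\cap F$, if $\dim F=3$ and $F\not\subseteq E$;
\item empty in all other cases.
\end{itemize}
A line $\ell$ of the configuration is inside if $\ell\subseteq\Gamma_{\hull\ell}$, and outside otherwise.
\end{definition}

The total degree of the curves $\Gamma_F$ is at most
\[
\binom m{d-1}+K\binom m{d-2}+\binom K2\binom m{d-3}\le\binom c{d-1}.
\]
Write the number of inside lines as $\binom c{d-1}-\mu$. Our aim is to show that $K^2c^{d-3}\lesssim\mu\lesssim v$.

\subsection{Most components are hyperplanes}

A \emph{face} is a pair $(p,h)$, where $p$ is a good joint and $h$ is the hyperplane spanned by $d-1$ of its lines. The equation of $h$ divides the leading form of exactly one component of $G$, and we say that the face belongs to that component. So $N(E)$ faces belong to $E$, and $G$ does not vanish on their hyperplanes.

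Let $\cF$ be a set of faces belonging to $E$. Call a pair $(h,\ell)$ \emph{rich} if $\ell$ is one of the $d-1$ lines of at least $(1-1/d)c$ faces $(p,h)\in\cF$. There are at most $d|\cF|/c$ rich pairs. At the point of a face, $G|_h$ vanishes to order at least $d+1$. By \eqref{line} and \eqref{point} inside each $h$, at most $d|\cF|/(d+1)$ faces have all their pairs rich. Thus
\begin{equation}\label{rich}
\text{at least }|\cF|/(d+1)\text{ faces of }\cF\text{ have a pair that is not rich.}
\end{equation}

All but $O(vc)$ lines have the maximum number $c-d+1$ of good joints. Take such a line, with parameter $\tau$, and linear forms $x'$ cutting it out. The part of $G$ of degree $d-1$ in $x'$ has coefficients of degree at most $c-d+1$ in $\tau$, and they vanish at every good joint. So this part equals $\prod_p(\tau-\tau_p)$ times a fixed form in $x'$. It follows that the $d-1$ face hyperplanes containing the line are the same at all its good joints.

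Now let $\cF$ consist of all the faces belonging to $E$. Only $O(vc^2)$ of them have a pair that is not rich. By \eqref{rich} and \eqref{dense}, $K\lesssim v/c^{d-3}\le\kappa c$.

We also note a consequence of \eqref{drop}. In the proof of \eqref{bez}, we can make the first $k$ cuts with derivatives of the equation of $E$. This shows that
\begin{equation}\label{deep}
\text{at most }K^kc^{d-k}\text{ good joints have multiplicity at least }k\text{ on }E.
\end{equation}

\subsection{The other components are expensive}

Suppose $K>0$. Let $\cF$ now consist of the faces belonging to $E$ at smooth points of $E$, and identify them with their joints. By \eqref{dense} and \eqref{deep}, $|\cF|\ge(1-3\eta)Kc^{d-1}/(d-1)!$. The constants in $O(\eta)$ and $O(\sqrt\eta)$ below do not depend on $\eta$.

A joint $p\in\cF$ lies on a set $U$ of $d-1$ members of $\cH$. For each $H\in U$, one of its lines lies in $E\cap H_{U\setminus\{H\}}$. Call such lines \emph{used}. For each $T\subset U$ of size $d-3$, the surface $E\cap H_T$ is smooth at $p$, and its component $S$ through $p$ contains two of these lines. We say that $p$ is a point of $(T,S)$.

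A pair $(T,S)$ has at most $\binom c2\deg S$ points. The degrees of the pairs add up to at most $K\binom c{d-3}$, and there are $\binom{d-1}2|\cF|$ incidences between points and pairs. Call a pair \emph{full} if it has at least $(1-\sqrt\eta)\binom c2\deg S$ points. Then all but a fraction $O(\sqrt\eta)$ of the incidences involve full pairs.

\paragraph{Full surfaces are planes or quadrics} We use two known facts about an irreducible surface of degree $e$ in complex $3$-space; see \cite[Section 3]{GK2} and \cite{Ko}. If it is not ruled, it contains at most $11e^2$ lines. If it is ruled, but is not a plane or a smooth quadric, then any $n$ lines on it cross at $O(en)$ points.

Our surface $S$ has at most $c\deg S$ used lines, each with at most $c$ points. In either case it would have $O(c(\deg S)^2)$ points. Since $\deg S\le K\lesssim\kappa c$, a full surface must be a plane or a smooth quadric.

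\paragraph{Many of them are quadrics} There are at most $K\binom c{d-2}$ used lines, each with at most $c$ joints of $\cF$. So, for all but a fraction $O(\eta)$ of $\cF$, each used line of the joint has at least $(1-1/d)c$ joints of $\cF$.

Suppose also that all the surfaces $S$ at the joint are planes. The $d-2$ planes containing a given used line lie in $E$, so they span the tangent hyperplane of $E$ at every joint of $\cF$ on that line. Thus all the pairs of this face are rich. By \eqref{rich}, a fraction at least $1/(d+1)-O(\sqrt\eta)$ of $\cF$ lies on full quadrics. If $q_T$ is the number of full quadrics in $H_T$, this gives $\sum_Tq_T\gtrsim Kc^{d-3}$.

\paragraph{Two full quadrics do not share four lines} A full quadric $S\subset H_T$ has at least $2(1-\sqrt\eta)(c-1)$ used lines. So more than half of the members of $\cH$ cut it in two used lines. Given two full quadrics in $H_T$, some hyperplane does this to both, and gives a common tangent plane.

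If the quadrics shared four lines, they could be written as $x_0x_3=x_1x_2$ and $x_0x_3=\beta x_1x_2$ with $\beta\ne1$. A common tangent plane $\sum u_ix_i=0$ then has $u_0u_3=u_1u_2=0$, so it contains one of the four lines. That line is used, yet it lies in the singular locus of $E\cap H_T$. This is a contradiction.

\medskip
An irreducible surface of degree $e$ has at most $\binom{e-1}2$ singular lines. Two surfaces of degrees $e$ and $e'$ share at most $ee'$ lines. So each full quadric, and each pair of them, lowers the bound $\binom K2$ for the number of inside lines with hull $H_T$. By convexity,
\[
\mu\ge\sum_T\binom{q_T+1}2\gtrsim K^2c^{d-3}.
\]

Finally, at a good joint of multiplicity at most $2$ on $E$, all $d$ lines are inside. To see this, restrict $E$ to the hull of the line and use the leading form $x_1\cdots x_d$. Each line has at most $c-d+1$ good joints, so \eqref{deep} gives $\mu\lesssim v+K^3c^{d-4}$. The last term is $O(\kappa\mu)$, and can be absorbed. We have proved:

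\begin{lemma}\label{Lstruct}
There is $\kappa>0$ such that the following holds for large $c$ and $c^{d-3}\le v\le\kappa c^{d-2}$. If a configuration has at most $\binom c{d-1}+v$ lines and at least $\binom cd-vc$ joints, then there are $\cH$ and $E$ as above, with $m+K=c$ and
\[
K^2c^{d-3}\lesssim\mu\lesssim v .
\]
\end{lemma}

\section{Three kinds of joints}

We keep the setting of Lemma \ref{Lstruct}. Thus $K^2\lesssim\kappa c$, and either $K=0$ or $K\ge2$. Let $\omega$ be the number of outside lines. We divide the joints into model points, exceptional points, and joints formed mainly by outside lines.

\subsection{Model points and exceptional points}

When $K>0$, call a $(d-2)$-set $T\subseteq\cH$, and also $H_T$, \emph{clean} if $H_T$ is a plane, lies in no other member of $\cH$, and is the hull of $K$ inside lines. Then $E\cap H_T$ is reduced and consists of those lines. At most $2\mu$ sets are not clean. The \emph{model points} are:
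\begin{itemize}
\item the \emph{vertices}, that is, the flats of dimension $0$;
\item the points of $E$ on one-dimensional flats that are not contained in $E$;
\item the \emph{nodes}, where two inside lines with the same clean plane as hull cross.
\end{itemize}
Their number is at most $\binom md+K\binom m{d-1}+\binom K2\binom m{d-2}\le\binom cd$. A model point whose hull has dimension $0$, $1$ or $2$ is of the first, second or third kind respectively.

The model points impose independent conditions on polynomials of degree $c$. Indeed, given a model point $p$, take the product of the hyperplanes that miss $p$. Multiply it by a polynomial of degree at most $K$ that vanishes at the other model points with hull $\hull p$, but not at $p$. Ordering the points by the dimension of their hulls gives a triangular system.

Call a point of an inside line $\ell$ \emph{exceptional} if it is not a model point, but it lies on another inside line or on a member of $\cH$ not containing $\ell$. We claim that there are $O(K^2\mu)$ exceptional points. First let $p\in\ell\cap H$ with $H\in\cH$ and $\ell\not\subset H$.
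\begin{itemize}
\item If $\hull\ell$ is a line, then $p$ is a vertex.
\item If $\hull\ell$ is a plane, then $p$ is a model point unless the line $\hull\ell\cap H$ lies in $E$. In that case the plane is not clean, and $p$ is one of at most $K^2$ crossings of lines in $E\cap\hull\ell$.
\item If $\hull\ell=H_T$ with $|T|=d-3$, then $p$ is a node provided that $T\cup\{H\}$ is clean. Each set that is not clean accounts for $O(K^2)$ such points.
\end{itemize}
The remaining possibility is that two inside lines with the same hull cross. This gives at most $K^2$ exceptional points in each plane that is not clean, and at most $K^4$ in each three-dimensional flat. Since $K^4c^{d-3}\lesssim K^2\mu$, the claim follows.

A joint that is neither a model point nor exceptional lies on at most one inside line. So it lies on $d-1$ independent outside lines. A generic projection of the outside lines to $\C^{d-1}$ turns all such points into distinct joints.

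\subsection{How many model points lie on a line}

An inside line contains at most $c-d+1$ model points. According to the dimension of its hull, the bound is $(m-d+1)+K$, or $(m-d+2)+(K-1)$, or $m-d+3$. In the first case we use that a one-dimensional flat contained in $E$ has no model points except vertices.

An outside line $\ell$ contains at most $m/2+K\le0.51c$ model points. At most $m/2$ points of $\ell$ lie on two hyperplanes that do not contain $\ell$. Any other model point $p\in\ell$ has $\dim\hull p\ge\dim\hull\ell-1\ge1$, so it lies on $E$. There are at most $K$ such points unless $\ell\subseteq E$. Suppose then that $\ell\subseteq E$.
\begin{itemize}
\item If $\hull\ell$ is a plane, it lies in $E$ because $\ell$ is outside. There is then no such point $p$.
\item If $\dim\hull\ell=3$, then $p$ is a node. Three independent lines of the reduced surface $E\cap\hull\ell$ pass through $p$, so $p$ is a singular point of it. As $\ell$ is outside, it contains at most $K$ singular points.
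\end{itemize}

Now let $\gamma$ be an irreducible curve that is not an inside line. We bound the number of points at which it meets an inside line $\ell$.
\begin{itemize}
\item If $\hull\ell=\hull\gamma$, there are at most $K^2$ choices of $\ell$, each giving at most $\deg\gamma$ points.
\item If some member of $\cH$ contains $\ell$ but not $\gamma$, the point is one of at most $m\deg\gamma$ points.
\item If some member contains $\gamma$ but not $\ell$, the point is exceptional or a model point. By independence, $\gamma$ has $O(c\deg\gamma)$ model points.
\end{itemize}

\subsection{Model points that need an outside line}

Let $Z$ be the set of joints that are model points. For $p\in Z$, let $r_p$ be the dimension spanned by the inside lines through $p$, and put $\pi=\sum_{p\in Z}(d-r_p)$. Counting incidences with inside lines gives
\[
d|Z|\le\Bigl(\binom c{d-1}-\mu\Bigr)(c-d+1)+\pi .
\]

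Let $\Gamma$ be the union, over all flats $F$, of those components of $\Gamma_F$ that have hull $F$ and are not lines of the configuration. It has degree at most $\mu$, and contains no line of the configuration. We claim that all but $O(K\omega+K\mu)$ of the joints in $Z$ with $r_p<d$ lie on $\Gamma$.

Let $p\in Z\setminus\Gamma$ and $k=\dim\hull p$. The flat $\hull p$ is spanned by inside lines through $p$. There are $d-k$ flats $F$ of dimension $k+1$ that contain $\hull p$ and are independent modulo it. Suppose that, for each of them, $p$ lies on a component of $\Gamma_F$ not contained in $\hull p$. That component has hull $F$, so it is an inside line, and $r_p=d$.

This condition always holds when $k\le1$. Let $k=2$. If $p$ is a smooth point of $E$, then some outside line through $p$ is not contained in $E$, and at most $K\omega$ joints arise in this way. Otherwise $p$ is a singular point of $E\cap F$. This surface is reduced and its singular curve has no component in $\hull p$, because $\hull p$ is clean. So the condition holds unless $p$ is an isolated singular point. There are $O(K^3c^{d-3})=O(K\mu)$ of those. This proves the claim.

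We collect the results of this section.

\begin{lemma}\label{Lkinds}
Let $J$ be the number of joints, and let $J'$ be the number of joints of a generic projection of the outside lines to $\C^{d-1}$.
\begin{itemize}
\item[(a)] $J\le|Z|+J'+O(K^2\mu)$.
\item[(b)] $|Z|\le\binom cd$, and $|Z|\le\binom cd-\bigl(\mu(c-d+1)-\pi\bigr)/d$.
\item[(c)] $\pi\le0.51c\,\omega$. If $\cA$ is a set of outside lines, and the other outside lines meet $\Gamma$ in $X$ points, then $\pi\le0.51c|\cA|+O(X+K\omega+K\mu)$.
\item[(d)] The points of $Z$ impose independent conditions on polynomials of degree $c$.
\item[(e)] A curve of degree $w$ that contains no inside line meets the inside lines in $O(cw+K^2\mu)$ points.
\end{itemize}
\end{lemma}

We also need a simple estimate. By \eqref{CY}, among any $n$ lines in $\C^{d-1}$ there is one that is chosen by only $O(n^{1/(d-2)})$ joints. Removing such lines one at a time gives
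\begin{equation}\label{remove}
J_{d-1}(\lambda+w)\le J_{d-1}(\lambda)+O\bigl(w(\lambda+w)^{1/(d-2)}\bigr)\qquad(w\ge0).
\end{equation}

\section{The case of a small remainder}

Let $c$ be large and $0\le\lambda\le\kappa'c^{d-2}$, with $\kappa'$ small. Take $\binom c{d-1}+\lambda$ lines with $J\ge\binom cd$ joints. Lemma \ref{Lstruct} applies with $v=\max(\lambda,c^{d-3})$, and $\omega=\lambda+\mu\lesssim\kappa'c^{d-2}$. By Lemma \ref{Lkinds},
\[
0\le J-\binom cd\le\frac{0.51c\,\omega-\mu(c-d+1)}d+O\bigl(\omega^{(d-1)/(d-2)}+K^2\mu\bigr).
\]
The last term is a small multiple of $c\omega$, so $\mu\le2\lambda$.

\paragraph{The bound for all $L$} We now have $\omega\le3\lambda$ and $K^2\mu\lesssim\lambda^2/c^{d-3}\lesssim\lambda^{(d-1)/(d-2)}$. Parts (a) and (b) of Lemma \ref{Lkinds} give $J\le\binom cd+O(\lambda^{(d-1)/(d-2)})$. If instead $\lambda>\kappa'c^{d-2}$, or if $c$ is bounded, the same bound follows from \eqref{CY}. This proves Theorem \ref{T3}.

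\paragraph{The case $\lambda\le\kappa'c$} Each outside line meets $\Gamma$ in at most $\mu$ points, and $K\le K^2\lesssim\mu$. Lemma \ref{Lkinds}(c), with $\cA$ empty, gives $\pi\lesssim\kappa'c\mu$. By \eqref{remove},
\[
J\le\binom cd-\frac{c\mu}{2d}+J_{d-1}(\lambda)+O\bigl((\kappa'c)^{1/(d-2)}\mu+\kappa'c\mu\bigr)\le\binom cd+J_{d-1}(\lambda).
\]

For equality, place an optimal set of $\lambda$ lines in a hyperplane. Choose $d-1$ generic hyperplanes through each of its joints, and add further generic hyperplanes to make $c$ in all. These are in general position. Their $\binom c{d-1}$ lines form $\binom cd$ joints, and they supply a transversal line at each of the $J_{d-1}(\lambda)$ other points. This proves Theorem \ref{T1}.

\section{The case of separated coefficients}

When $\lambda$ is large, there is a new difficulty. A configuration might omit $\mu$ inside lines in order to have $\mu$ more outside lines. The outside lines might then repair all the damaged model points while still forming their own joints. To exclude this, we prove a stronger statement by induction on $d$.

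\subsection{Setting up the induction}

Let $L$ be large and satisfy \eqref{adm}, and let $c=c_{d-1}$. For $d=2$ there is no condition, and $c=L$. For $v\ge1$, call a configuration \emph{$v$-close} if it has at most $L+v$ lines and at least $\KK_d(L)-vc$ joints. We prove that there is a constant $A$, depending on $d$ and on $\kappa_2,\dots,\kappa_{d-1}$, with the following properties.
\begin{itemize}
\item[(I)] For $u\ge0$, any $L-u$ lines form at most $\KK_d(L)-cu/A$ joints.
\item[(II)] Take a $v$-close configuration, and a curve $\Gamma$ of degree at most $v$ that contains none of its lines. One can remove at most $Av$ lines so that the others meet $\Gamma$ in at most $Acv$ points.
\item[(III)] For every $\epsilon>0$ there is $\delta>0$ such that the following holds for large $L$. If a configuration is $v$-close with $v\le L/\epsilon$, then any set controlled at scale $c$ by at most $\delta cv$ points contains at most $\epsilon cv$ joints.
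\end{itemize}

For $d=2$, statement (I) is clear. For (II), remove all the lines if $v\ge L$, and otherwise use B\'ezout's theorem. For (III), there are $n\le(1+1/\epsilon)c$ lines, and their crossings impose independent conditions on polynomials of degree $n$. Such a polynomial vanishes on the controlled set once it vanishes to order more than $n/c$ at the controlling points. So the set contains $O_\epsilon(\delta cv)$ joints.

\subsection{Lines that meet a curve very often}

Assume (II) and (III) in some dimension. Take $\epsilon>0$, a $v$-close configuration with $v\le L/\epsilon$, and a curve $\Gamma$ as in (II). Let $\delta$ be given by (III), and put $\theta=\min(\delta,1)/(6A)$ and $R=6/\theta$.

Consider the at most $Av$ lines removed in (II), the components of $\Gamma$, and the points where these lines meet $\Gamma$. Repeatedly delete any line or component $\gamma$ with fewer than $Rc\deg\gamma$ surviving points, together with those points. At most $(A+1)Rcv$ points are deleted. Let $\cA$ be the set of surviving lines.

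Assign each surviving point to one line through it, and select each line of $\cA$ independently with probability $\theta$. A line meets a component $\gamma$ in at most $\deg\gamma$ points. By the inequalities of Chernoff and Markov, we can therefore select at most $2\theta Av$ lines so that each surviving component $\gamma$ has at least $3c\deg\gamma$ points on selected lines.

Choose $3c$ points on each selected line, which makes at most $\delta cv$ points. We apply \eqref{line} three times: to the selected lines, to the surviving components, and to the lines of $\cA$. Each step loses at most $\deg f/(3c)$ in multiplicity. So the chosen points control the union of $\cA$ at scale $c$. By (III), we obtain:

\begin{lemma}\label{Loften}
In this situation there is a set $\cA$ of lines, containing at most $\epsilon cv$ joints, such that the other lines meet $\Gamma$ in $O_{\epsilon,A}(cv)$ points.
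\end{lemma}

\subsection{The main inequality}

Let $d\ge3$, and assume (I)--(III) in dimension $d-1$, with constant $A$. We will choose $\rho=\kappa_{d-1}$ to be small. Put $s=c_{d-2}$, so that $\rho c/2\le s\le\rho c$ and $\lambda\asymp s^{d-2}$. In this subsection, implied constants may depend on $A$ but not on $\rho$.

Let $\xi_0=\kappa/2$, with $\kappa$ as in Lemma \ref{Lstruct}, and take $\rho$ small enough that $2\lambda\le\xi_0c^{d-2}$. Consider a $\xi_0c^{d-2}$-close configuration with $L+u$ lines and $J$ joints. Apply Lemma \ref{Lstruct} with the least possible $v$. Since $\lambda\ge c^{d-3}$ for large $c$, there is a constant $C_0\ge1$ with
\begin{equation}\label{mu}
\mu\le C_0\Bigl(\lambda+u_++\frac1c\Bigl(\binom cd-J\Bigr)_+\Bigr).
\end{equation}
There are $\omega=\lambda+\mu+u$ outside lines. We claim that, for a constant $B$ that may depend on $\rho$,
\begin{equation}\label{main}
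J\le\KK_d(L)+Bc\,u_+-\frac cB(\mu+u_-).
\end{equation}

\paragraph{Case 1: $u\ge\mu/(10C_0)$} Lemma \ref{Lkinds}, statement (I) in dimension $d-1$, and \eqref{remove} give $J\le\KK_d(L)+O(c(u+\mu))$. This implies \eqref{main}.

\medskip
In the other two cases $u<\mu/(10C_0)$, and we may assume that $J\ge\KK_d(L)-s(\mu+u_-)$. Since $u_-\le\lambda+\mu$ and $\rho$ is small, \eqref{mu} gives $\mu\lesssim\lambda$. With Lemma \ref{Lstruct}, this yields
\begin{equation}\label{small}
\omega\lesssim\lambda,\qquad K^2\lesssim\rho^{d-3}s,\qquad K\omega+K\mu\lesssim\rho c\mu .
\end{equation}

\paragraph{Case 2: $u\le-C_1\mu$, for a large constant $C_1$} Here $\omega\le\lambda-u_-/2$. By Lemma \ref{Lkinds} and (I) in dimension $d-1$,
\[
J\le\KK_d(L)-\frac{su_-}{2A}+O(s\mu)\le\KK_d(L)-\frac{su_-}{4A}.
\]
This implies \eqref{main}.

\paragraph{Case 3: $-C_1\mu<u<\mu/(10C_0)$} Now $\mu\ge1$. By Lemma \ref{Lkinds}(a) and (b), the projected outside lines form a $v'$-close configuration in dimension $d-1$, where $\mu\le v'\lesssim\mu\lesssim\lambda$.

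If $d\ge4$, apply Lemma \ref{Loften} to this configuration and the projection of the curve $\Gamma$ of Section 5. Take $\epsilon$ to be a small constant independent of $\rho$. We obtain a set $\cA$ of outside lines containing at most $\epsilon sv'$ of the $J'$ joints, such that the other outside lines meet $\Gamma$ in $O(s\mu)$ points. If $d=3$, there are only $O(s)$ outside lines, so the same holds with $\cA$ empty.

Suppose first that $|\cA|\le3\mu/2$. Lemma \ref{Lkinds}(c) and \eqref{small} give $\pi\le0.8c\mu$ for small $\rho$. Hence $|Z|\le\binom cd-c\mu/(6d)$. By \eqref{remove}, $J'\le\KK_{d-1}(\lambda)+O(s\mu)$. Therefore $J\le\KK_d(L)-c\mu/(7d)$.

Suppose instead that $|\cA|>3\mu/2$, so that $d\ge4$. Removing $\cA$ leaves at most $\lambda-\mu/3$ outside lines. By (I) in dimension $d-1$, and \eqref{small},
\[
J\le\binom cd+\KK_{d-1}(\lambda)-\frac{s\mu}{3A}+\epsilon sv'+O(\rho s\mu)\le\KK_d(L)-\frac{s\mu}{4A}.
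\]
Since $u_-\le C_1\mu$, either bound implies \eqref{main}. This proves the claim, and we now fix $\rho$.

\subsection{Finishing the induction}

From here on, implied constants may depend on $\rho$.

\paragraph{Statement (I)} For $0\le u\le\xi_0c^{d-2}$, a configuration of $L-u$ lines either has fewer than $\KK_d(L)-cu$ joints, or is $\xi_0c^{d-2}$-close. In the second case \eqref{main} applies. For larger $u$ we have $u\ge2\lambda$, and \eqref{CY} gives
\[
J\le(L-u)\frac{c-d+1}d\le\binom cd-\frac{u(c-d+1)}{2d}.
\]

\medskip
For the other two statements, consider a $v$-close configuration. It has $\Delta\lesssim c(v+c^{d-2})$. If $v\le\xi_0c^{d-2}$, then \eqref{main} gives $\mu\lesssim v$. By Lemma \ref{Lkinds}, the projected outside lines are then $O(v)$-close in dimension $d-1$.

\paragraph{Statement (II)} If $v\le\xi_0c^{d-2}$, use Lemma \ref{Lkinds}(e) for the inside lines, and (II) in dimension $d-1$ for the outside lines.

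Next let $\xi_0c^{d-2}\le v\le\epsilon_1L$, where $\epsilon_1$ is small enough for Section 2 to apply. The curve $\Gamma$ is controlled at scale $c$ by at most $cv$ points. Lemma \ref{Lcontrol} with $R=d$ gives $\sum\min(d|\ell\cap\Gamma|,M)\lesssim cv$. Remove the $O(v)$ lines that are not in the core or have $d|\ell\cap\Gamma|\ge M$. The others meet $\Gamma$ in $O(cv)$ points.

If $v\ge\epsilon_1L$, remove all the lines.

\paragraph{Statement (III)} Let $Y$ be controlled by a set $Y_0$ of at most $\delta cv$ points. Choose $\xi$ small in terms of $\epsilon$. There are three ranges of $v$.

Suppose $v\le\xi c^{d-2}$. A polynomial of degree $c$ that vanishes to order $2$ on $Y_0$ vanishes on $Y$. So Lemma \ref{Lkinds}(d) gives $|Z\cap Y|\lesssim\delta cv$. The exceptional points number $O(K^2\mu)=O(\xi cv)$. The remaining joints in $Y$ project to joints in the projection of $Y$. By (III) in dimension $d-1$, there are at most $\epsilon cv/3$ of them when $\delta$ is small.

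Suppose $\xi c^{d-2}\le v\le\xi L$. Apply Lemma \ref{Lcontrol} with $R$ large and $\delta\le R^{-d}$. The lines that are not in the core, or have $R|\ell\cap Y|\ge M$, number $O(v+c^{d-2})$. Among themselves they form
\[
O\bigl((v+c^{d-2})^{d/(d-1)}\bigr)\le\epsilon cv/2
\]
joints. Every other joint in $Y$ lies on one of the remaining lines. There are $O(c(v+c^{d-2})/R)\le\epsilon cv/2$ of these, if $R$ is large in terms of $\xi$ and $\epsilon$.

Suppose $\xi L\le v\le L/\epsilon$. Some nonzero polynomial $f$ of degree $O((\delta/\epsilon)^{1/d}c)$ vanishes on $Y_0$. For small $\delta$ its degree is less than $c$, so it vanishes on $Y$. By \eqref{line} and \eqref{point}, at most $(L+v)\deg f$ joints lie on $\{f=0\}$. This is at most $\epsilon cv$ when $\delta$ is small.

\medskip
This completes the induction. Statement (I) with $u=0$, together with the example, gives $J_d(L)=\KK_d(L)$. For an optimal configuration, \eqref{main} forces $\mu=0$, and so $K=0$. Lemma \ref{Lkinds}(a) and (I) in dimension $d-1$ then give $|Z|=\binom cd$. Hence the $c$ hyperplanes have $\binom cd$ distinct vertices, so they are in general position, and all $\binom c{d-1}$ of their lines are present. This finishes the proof of Theorem \ref{T2}.

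\end{document}
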